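\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newenvironment{proof}[1]{\noindent{\em Proof#1:}}{\hfill$\Box$\medskip}
\newenvironment{remark}{\medskip\noindent{\em Remark. }}{\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{}
\newcommand{\MQ}{K^{\mathrm{qm}}}
\newcommand{\Kc}{\widehat{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\lft}{\mathsf{L}}
\newcommand{\rgt}{\mathsf{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Sharp Convergence of the Path Integral for Supersymmetric Quantum Mechanics to the Heat Kernel}

\begin{abstract}
Integrating a Mathai-Quillen form over geodesic polygons approximates the path integral for supersymmetric quantum mechanics on a compact Riemannian manifold. We find the exact order of the error. For $n$ equal steps, $n$ large, and total time $t\le T$, the approximation differs from the heat kernel on forms by at most $C(t+d(x,y)^2)/n$ times the scalar heat kernel. This holds at every pair of points, including on the cut locus. The corresponding bound holds for unequal steps, and its order is attained on every manifold which is not flat. If the Thom form is cut off so as to remain closed, the bound extends to every partition and to all derivatives, and the error is of the order of the mesh uniformly up to infinite time.
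\end{abstract}

\section*{Introduction}

In \cite{FS08} Fine and Sawin evaluate the action of $N=1$ supersymmetric quantum mechanics (SUSYQM) on a single short geodesic. They obtain a kernel $\MQ_s$ on forms which is a pullback of the Mathai-Quillen Thom form, cut off at the injectivity radius. For a partition $P=(t_1,\dots,t_n)$ of $t=\sum t_i$, the product
\[\MQ_P=\MQ_{t_1}*\cdots*\MQ_{t_n}\]
is the path integral over geodesic polygons with $n$ sides. Using a theorem of B\"ar and Pf\"affle \cite{BP08}, they show that these operators converge strongly to $e^{-t\Delta/2}$ as the mesh $|P|=\max t_i$ tends to zero. They also show that the kernels converge uniformly to the heat kernel $K_\Delta(t)$ along some unspecified sequence of partitions.

In this note we determine the size of the error. Besides $\MQ$ we treat a smooth kernel $\Kc$, which equals $\MQ$ near the diagonal but is cut off so as to remain a closed form. Write $p_t$ for the scalar heat kernel and $\|\cdot\|$ for the operator norm associated with the supremum norm, and set
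\[\sigma(P)=\sum_i t_i^2,\qquad \lambda_t(x,y)=\frac1{\sqrt t}+\frac{d(x,y)}{t},\qquad s_i=\sum_{i'<i}t_{i'},\qquad u_i=\sum_{i'>i}t_{i'}.\]

\begin{maintheorem}
Let $M$ be a compact, connected, oriented Riemannian manifold of dimension $2m$. Fix $T>0$ and integers $k,l\ge0$. There are positive constants $C,c,\delta,h,\gamma$ with the following properties.
\begin{enumerate}
\item[(a)] For every partition $P$ of every $t\le T$, and at every point of $M\times M$,
\[\bigl|\nabla_x^k\nabla_y^l\bigl(\Kc_P-K_\Delta(t)\bigr)\bigr|\le C\,\sigma(P)\,\lambda_t^{k+l+2}\,p_t .\]
For $k=l=0$ the same bound holds for $\MQ_P$ whenever $|P|\le\delta t$.
\item[(b)] If $M$ is not flat, $t\le T$ and $|P|\le h$, then for both $K=\Kc$ and $K=\MQ$
\[c\,\frac{\sigma(P)}{t}\le\bigl\|K_P-e^{-t\Delta/2}\bigr\|\le C\,\frac{\sigma(P)}{t}.\]
\item[(c)] For every $t\ge1$, however large, and every partition of $t$ with $|P|\le h$,
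\[\bigl\|\Kc_P-K_\Delta(t)\bigr\|_{C^k(M\times M)}\le C\sum_i t_i^2\,e^{-\gamma\min(s_i,u_i)}=O(|P|),\]
where the implied constant does not depend on $t$.
\end{enumerate}
\end{maintheorem}

For $n$ equal steps and $k=l=0$, the bound in (a) is comparable to $n^{-1}(t+d^2)p_t$. It is a relative bound, so it remains informative where the heat kernel is exponentially small. Since $\int\lambda_t^2p_t\,dy\le C/t$, part (b) shows that the factor $\sigma(P)$ in (a) has the exact order, for each fine partition and uniformly as $t\to0$. Part (c) is a consequence of supersymmetry: $\Kc$ commutes with the exterior derivative and acts trivially on cohomology, so errors made far from both ends of the time interval die out. The choice of cutoff matters. For $\MQ$, part (c) is false, and part (a) can fail for coarse partitions. The first assertion of (a) is a case of Theorem~\ref{th:general}, which applies to a general class of kernels on vector bundles.

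Finite-dimensional approximation by geodesic polygons was developed by Andersson and Driver \cite{AD99} and by B\"ar and Pf\"affle \cite{BP08}. Fine and Sawin \cite{FS14,FS17} later proved convergence of kernels under arbitrary refinement, after modifying the short-time kernel by curvature terms. In \cite{FS17} the error in one step of length $s$ is of order $s^{3/2}$, measured against a widened Gaussian plus an additive remainder. The result closest to (a) is due to Ludewig \cite[Theorem~1.2]{L19}. He takes as short-time kernel the heat kernel expansion through order $\nu$, and bounds the error by $Ct|P|^\nu p_t$ when $|P|\le\delta t$. These results rest on the accuracy of a single step. The kernel given by the SUSYQM action has relative error of order $s+d^2$ in one step, and summing the absolute values of such errors gives no convergence at all. Our task is to exploit their cancellation without giving up the comparison with $p_t$.

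Several ingredients come from elsewhere. For the Euler scheme in Euclidean space, errors of order $1/n$ for densities are due to Bally and Talay \cite{BT96}; see also Guyon \cite{G06}. The Gaussian weights there do not have the sharp exponent. From that literature we take the idea of telescoping the error and placing derivatives on the longest time interval. The Euclidean scalar precedent for first-order errors at infinite time is \cite{TT90}. Comparison with scalar heat kernels at altered times appears in \cite{BP08,B12}. The closed cutoff is the standard transgression construction, as in Paradan and Vergne \cite{PV07}. We do not address the cancellations in the pointwise supertrace as $t\to0$, which \cite{FS14,FS17} use to prove local index theorems.

\section{Preliminaries and Notation}

Until \S\ref{par:long} all times lie in $(0,T]$. The constants $C,c>0$ may change from line to line. They depend on $M$, on $T$, on the kernels under discussion and on the number of derivatives or moments taken. They never depend on points, times or partitions.

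\subsection{Notation for Riemannian geometry}

Let $r_M$ be the injectivity radius. We write $d=d(x,y)$ for distance and $\dd$ for the exterior derivative. The curvature is $R(w,v)=[\nabla_w,\nabla_v]-\nabla_{[w,v]}$, and $\Ric(v,v)=\operatorname{tr}R(\cdot,v)v$ is positive on spheres. For $y=\exp_xv$ with $|v|<r_M$ the Riemannian measure is $dy=j(x,y)\,dv$. The function $j$ is symmetric, and
\begin{equation}\label{eq:j}
j=1-\tfrac16\Ric(v,v)+O(|v|^3).
\end{equation}

Let $E$ be a Euclidean vector bundle with a metric connection, and let $\Pi\colon E_y\to E_x$ be parallel transport along the geodesic $\tau\mapsto\exp_x\tau v$. A section $f$ determines the function $f_x(v)=\Pi f(\exp_xv)$ from $T_xM$ to $E_x$.

Differentiate $\exp\colon TM\to M$ at $v$ along the horizontal lift of $w\in T_xM$, and transport the result back to $x$. This gives a vector $Y_vw$. It comes from the Jacobi field with initial value $w$ and initial derivative $0$, so
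\begin{equation}\label{eq:Y}
Y_vw=w-\tfrac12R(w,v)v+O(|v|^3).
\end{equation}

\subsection{Heat kernels}

A kernel $F(x,y)\colon E_y\to E_x$ acts by $Ff(x)=\int F(x,y)f(y)\,dy$, and $*$ denotes composition. We write $|F|$ for the pointwise operator norm and $F^T(x,y)=F(y,x)^T$ for the transposed kernel. For $E=\Lambda T^*M$, the Hodge star identifies such kernels with the forms on $M\times M$ used in \cite{FS08}. Put
\[g_s(v)=(2\pi s)^{-m}e^{-|v|^2/2s},\qquad G_s(x,y)=(2\pi s)^{-m}e^{-d(x,y)^2/2s}.\]

Let $L=\frac12\nabla^*\nabla+V$, where $V$ is any smooth endomorphism of $E$, and let $H_t$ be the kernel of $e^{-tL}$. The case of functions with $V=0$ gives $p_t$. By the Weitzenb\"ock formula, half the Hodge Laplacian $\Delta$ also has this form, and then $H_t=K_\Delta(t)$. At time zero these kernels stand for the identity. We use four known facts.
\begin{enumerate}
\item[(H1)] $c\,t^{-m}e^{-d^2/t}\le p_t\le C\,t^{-m}e^{-d^2/4t}$ \cite{LY86}.
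\item[(H2)] $|\nabla_x^k\log p_t|\le C\lambda_t^k$ on $M\times M$ for $k\ge1$ \cite{H99}. By the heat equation it follows that $|\partial_t\log p_t|\le C\lambda_t^2$.
\item[(H3)] $|H_t|\le e^{Ct}p_t$ \cite{HSU80}. Symmetry of $V$ is not needed: apply the maximum principle to $(|e^{-tL}f|^2+\epsilon)^{1/2}$.
\item[(H4)] For $r<r_M$, the quotient $H_t/G_t$ extends smoothly to $[0,T]\times\{d\le r\}$ \cite[Theorem~1.1]{L19}. Its value at $t=0$ is $j^{-1/2}\Pi$ \cite[\S2.5]{BGV04}. In particular $p_t=e^{O(t+d^2)}G_t$ for $d\le r$.
\end{enumerate}

\begin{lemma}\label{lm:Hder}
$|\nabla_x^k\nabla_y^lH_t|\le C\lambda_t^{k+l}p_t$.
\end{lemma}

\begin{proof}{}
Fix $x,y,t$ and put $\varrho=c/\lambda_t(x,y)$, with $c$ so small that $\varrho^2\le t/2$ and $\varrho<r_M/2$. On the cylinder
\[d(x,x')\le\varrho,\qquad d(y,y')\le\varrho,\qquad t-\varrho^2\le t'\le t\]
we have $\lambda_{t'}(x',y')\le C/\varrho$. By (H2) and the symmetry of $p$, we get $p\le Cp_t(x,y)$ on the cylinder. By (H3) the same bound holds for $|H|$.

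The kernel solves $\partial_tH=-\frac12(L_x+L_y^T)H$ on $M\times M$. Use normal coordinates and radially parallel frames, and rescale the cylinder to unit size. The result is a uniformly parabolic system with scalar principal part, whose coefficients have uniformly bounded derivatives. The interior estimates for this system give the lemma.
\end{proof}

\subsection{Moments of one step}

The next lemma bounds an increment of the Brownian bridge.

\begin{lemma}\label{lm:moment}
For $k\ge0$, $u,w\ge0$, $s>0$ and $t=u+s+w$,
\begin{equation}\label{eq:moment}
p_u*(d^kp_s)*p_w\le C\,(s^{1/2}+sd/t)^k\,p_t .
\end{equation}
\end{lemma}

\begin{proof}{}
Suppose first that $u=0$. We may assume $w>0$. Put $d=d(x,y)$, $\zeta=d(x,z)$ and $\ell=s^{1/2}+sd/t$. We must bound
\[\int\zeta^k\,p_s(x,z)\,p_{t-s}(z,y)\,dz .\]
Let $\epsilon\le1/2$ be a small constant. By the semigroup property, the region $\zeta\le3\ell/\epsilon$ contributes at most $(3\ell/\epsilon)^kp_t(x,y)$. Consider the remaining region.

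If $s\le\epsilon t$, apply (H2) first in time and then along a minimal geodesic from $x$ to $z$. With $\lambda_t=\lambda_t(x,y)$, this gives
\[\log\frac{p_{t-s}(z,y)}{p_t(x,y)}\le Cs\lambda_t^2+C\zeta(\lambda_t+\zeta/t)\le C\epsilon\,\frac{\zeta^2}{s},\]
because $\lambda_t\le\ell/s\le\epsilon\zeta/s$. Fix $\epsilon$ so that $C\epsilon\le1/8$. By (H1) the contribution is at most
\[Cp_t(x,y)\int\zeta^ks^{-m}e^{-\zeta^2/8s}\,dz\le Cs^{k/2}p_t(x,y).\]

If $s>\epsilon t$, then $\zeta\ge3d$, and (H1) gives
\[\zeta^kp_s(x,z)\le C\zeta^ke^{-\zeta^2/8t}p_t(x,y)\le Cs^{k/2}p_t(x,y).\]
Since $p_{t-s}(\cdot,y)$ has integral $1$, the case $u=0$ follows. The case $w=0$ follows by symmetry.

In general put $t'=s+w$. The first case gives
\[(d^kp_s)*p_w\le C\bigl(s^{k/2}+(s/t')^kd^k\bigr)p_{t'}.\]
Compose on the left with $p_u$, apply the second case, and use $s/\sqrt{t'}\le\sqrt s$.
\end{proof}

We record two consequences, in the same notation. First,
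\begin{equation}\label{eq:weight}
p_u*(\lambda_s^kp_s)*p_w\le C(s^{-1/2}+d/t)^kp_t\le C(t/s)^{k/2}\lambda_t^kp_t .
\end{equation}
Second, since $d$ and $t$ are bounded and $s\le t$, we have $(s^{1/2}+sd/t)^4\le Cs^2\lambda_t^2$. Hence
\begin{equation}\label{eq:tail}
p_u*(d^4p_s)*p_w\le Cs^2\lambda_t^2p_t .
\end{equation}
Suppose that in such a product another factor $p_{s'}$, with $s'\ge t/3$, carries the weight $\lambda_{s'}^k$. Then the bound in Eq.~\eqref{eq:tail} is multiplied by $C\lambda_t^k$. To see this, apply the Cauchy-Schwarz inequality in the intermediate points, and use Eq.~\eqref{eq:moment} with exponent $8$ and Eq.~\eqref{eq:weight} with exponent $2k$.

\section{Discrete Approximation to the SUSYQM Propagator}

In this section we describe a class of kernels which contains $\Kc$, and we compare one step of such a kernel with the heat kernel.

\subsection{Short-time kernels}

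A \emph{short-time kernel} on $E$ is a family $K_s=G_sA(s,\cdot,\cdot)$ such that $A$ is smooth on $[0,\infty)\times M\times M$, vanishes for $d\ge r$ for some $r<r_M$, and satisfies $A(0,x,y)=\Pi+O(d^2)$. Equivalently,
\begin{equation}\label{eq:amp}
K_sf(x)=\int_{T_xM}g_s(v)\,a(s,x,v)\,f_x(v)\,dv,
\end{equation}
where the \emph{amplitude} $a=jA\Pi^{-1}\in\mathrm{End}(E_x)$ is smooth, vanishes for $|v|\ge r$, and equals $1+O(s+|v|^2)$. Let $\partial_\mu$ denote derivatives in orthonormal coordinates $v^\mu$ on $T_xM$. Taylor's formula gives $K_sf=f-sLf+O(s^2)$ for smooth $f$, where
\[L=\tfrac12\nabla^*\nabla+V,\qquad V=-\Bigl(\partial_sa+\tfrac12\sum_\mu\partial_\mu^2a\Bigr)(0,x,0).\]
We call $L$ the \emph{generator} of $K$, write $H$ for its heat kernel, and put $D_s=K_s-H_s$. The transpose $K^T$ is a short-time kernel whose heat kernel is $H^T$.

By (H4), the amplitude of $H_s$ at $s=0$ is $j^{1/2}$. Define a quadratic form $Q$ with values in $\mathrm{End}(E)$ by
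\[a(0,x,v)-j^{1/2}=Q(v,v)+O(|v|^3).\]

\subsection{The Mathai-Quillen kernel}

On $\pi\colon TM\to M$, with tautological section $v$, the Mathai-Quillen form is
\[U_s=g_s(v)\oint\exp\Bigl[i\langle\rho,\nabla v\rangle-\frac s4(\rho,R\rho)\Bigr]d\rho=g_s(v)\sum_{k=0}^ms^k\omega_k,\]
in the notation of \cite{FS08}. Here $\omega_k$ contains $k$ curvature factors and $2m-2k$ factors $\nabla v$, and $\omega_0=\nabla v^1\wedge\cdots\wedge\nabla v^{2m}$. The form $U_s$ is closed and has fiber integral $1$ \cite{MQ86}, \cite[\S1.6]{BGV04}. The kernel $\MQ_s$ is its pullback by $(x,y)\mapsto\exp_x^{-1}y$ on $\{d<r_M\}$. Thus
\[\MQ_s\alpha=\pi_*\bigl(\mathbf 1_{|v|<r_M}\,U_s\wedge\exp^*\alpha\bigr).\]

This has the form of Eq.~\eqref{eq:amp}. The amplitude is the restriction to $|v|<r_M$ of a polynomial in $s$ with coefficients smooth on all of $TM$. Since $\omega_0$ already has top vertical degree, only the horizontal part of $\exp^*\alpha$ contributes at $s=0$. The amplitude at $s=0$ is therefore the pullback of forms by $Y_v$. On functions the amplitude is $1$ for all $s$.

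\subsection{A closed cutoff}

Dilation of the fibers by $\tau$ pulls $U_s$ back to $U_{s/\tau^2}$. If $Z$ is the Euler vector field, Cartan's formula then gives $\dd\,\iota_ZU_s=-2s\,\partial_sU_s$. Away from the zero section the form
\[\eta_s=\frac12\int_0^s\iota_ZU_u\,\frac{du}{u}\]
therefore satisfies $\dd\eta_s=-U_s$. Fix a smooth function $\phi=\phi(|v|)$ which equals $1$ near $0$ and has support in $|v|<r_M$. Put
\[\widehat U_s=\phi\,U_s-\dd\phi\wedge\eta_s=U_s+\dd\bigl((1-\phi)\eta_s\bigr),\qquad \Kc_s\alpha=\pi_*(\widehat U_s\wedge\exp^*\alpha).\]

\begin{lemma}\label{lm:closed}
$\Kc$ is a short-time kernel with generator $\Delta/2$. It commutes with $\dd$, and $\Kc_s\alpha-\alpha$ is exact whenever $\alpha$ is closed. Its form $Q$ vanishes identically only if $M$ is flat.
\end{lemma}

\begin{proof}{}
The substitution $1/u=1/s+w$ gives
\[\eta_s=\frac12\,g_s(v)\sum_{k=0}^ms^{k+1}\Bigl(\int_0^\infty(1+sw)^{m-k-1}e^{-w|v|^2/2}\,dw\Bigr)\iota_Z\omega_k .\]
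Thus $\eta_s/g_s$ is smooth for $s\ge0$ and $v\ne0$. The amplitude of $\Kc$ is therefore smooth, and near $v=0$ it agrees with that of $\MQ$. By Eq.~\eqref{eq:Y}, $\Kc$ is a short-time kernel.

The form $\widehat U_s$ is closed and compactly supported. It has fiber integral $1$ because $\eta_s$ decays rapidly along the fibers. Hence $\Kc_s$ commutes with $\dd$, and $\Kc_s1=1$. The maps $\exp$ and $\pi$ are homotopic. So for closed $\alpha$ the form $\exp^*\alpha-\pi^*\alpha$ is exact, and so is $\Kc_s\alpha-\alpha$.

Letting $s\to0$, we see that the generator $L$ commutes with $\dd$ and annihilates $1$. The same is then true of $L-\Delta/2$, which is a bundle endomorphism. Every form is obtained from $1$ by applying $\dd$, multiplying by functions and adding. Hence $L=\Delta/2$.

Finally, Eqs.~\eqref{eq:j} and~\eqref{eq:Y} give $Q(v,v)=\frac1{12}\Ric(v,v)$ on functions, and
\[Q(v,v)\alpha=\tfrac1{12}\Ric(v,v)\,\alpha-\tfrac12\,\alpha\bigl(R(\cdot,v)v\bigr)\]
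on one-forms. If both vanish, then all sectional curvatures vanish.
\end{proof}

\subsection{The error in one step}

Pointwise, $D_s$ is $O((s+d^2)p_s)$. On smooth sections it behaves like $s^2$ times an operator of second order.

\begin{lemma}\label{lm:step}
Let $K$ be a short-time kernel.
\begin{enumerate}
\item[(i)] $|\nabla_x^k\nabla_y^lK_s|\le C\lambda_s^{k+l}p_s$ and $|\nabla_x^k\nabla_y^lD_s|\le Cs^2\lambda_s^{k+l+2}p_s$.
\item[(ii)] For every smooth section $f$, pointwise,
\[|D_sf|\le Cs^2\,p_s*\bigl(|f|+|\nabla f|+|\nabla^2f|\bigr)+C\,(d^4p_s)*|f|.\]
\item[(iii)] There is a differential operator $\DD$ of order at most two, with second-order part $\sum Q_{\mu\nu}\nabla_\mu\nabla_\nu$, such that
\[\|D_sf-s^2\DD f\|_{C^0}\le Cs^{5/2}\|f\|_{C^3}.\]
\end{enumerate}
\end{lemma}

\begin{proof}{}
Let $K$ vanish for $d\ge r$, and choose $r<r'<r_M$. For $d\le r'$ we have $G_s\le Cp_s$, and the derivatives of $G_s$ of order $k$ are $O(\lambda_s^kG_s)$. This proves the first bound in (i).

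In the same region, (H4) gives $D_s=G_sB$ with $B$ smooth and $B=O(s+d^2)$. The spatial derivatives of $B$ of order $k$ are $O(s^2\lambda_s^{k+2})$, because
\[s^2\lambda_s^2\ge s+d^2,\qquad s^2\lambda_s^3\ge s^{1/2}+d,\qquad s^2\lambda_s^4\ge1 .\]
This proves the second bound for $d\le r'$. For $d>r'$ we have $D_s=-H_s$ and $s^2\lambda_s^2\ge r'^2$, so Lemma~\ref{lm:Hder} applies.

For (ii) and (iii), choose a smooth cutoff $\chi(d)$ which equals $1$ for $d\le r$ and has support in $d<r'$. The kernel $(1-\chi)D_s$ is $O(d^4p_s)$, and by (H1) it has operator norm $O(s^3)$. The kernel $\chi D_s$ has a smooth, compactly supported amplitude $b$. By Taylor's formula, $b-Q(v,v)-sq$ is a combination of $v^\mu v^\nu v^\kappa$, $sv^\mu$ and $s^2$ with smooth coefficients, for some $q=q(x)$. Since $K$ and $H$ have the same generator, $q=-\sum_\mu Q_{\mu\mu}$. Now
\[v^\mu v^\nu v^\kappa=(v^\mu v^\nu-s\delta^{\mu\nu})v^\kappa+\delta^{\mu\nu}sv^\kappa ,\]
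so, summing over repeated indices,
\[b=b_{\mu\nu}(v^\mu v^\nu-s\delta^{\mu\nu})+b_\mu\,sv^\mu+b_0\,s^2,\qquad b_{\mu\nu}(0,x,0)=Q_{\mu\nu}.\]
The coefficients are smooth. After multiplying them by a cutoff equal to $1$ on the support of $b$, we may take them to be supported in $|v|<r'$.

We have $(v^\mu v^\nu-s\delta^{\mu\nu})g_s=s^2\partial_\mu\partial_\nu g_s$ and $sv^\mu g_s=-s^2\partial_\mu g_s$. Integration by parts therefore yields
\[(\chi D_s)f(x)=s^2\int g_s(v)\bigl[\partial_\mu\partial_\nu(b_{\mu\nu}f_x)+\partial_\mu(b_\mu f_x)+b_0f_x\bigr]dv .\]
This gives (ii). Define $\DD f(x)$ to be the value of the bracket at $s=0$, $v=0$. The bracket differs from this value by $O((s+|v|)\|f\|_{C^3})$, which gives (iii).
\end{proof}

\subsection{Moving derivatives through a kernel}

Let $Jf=(f,\nabla f)$, a section of $E'=E\oplus(T^*M\otimes E)$.

\begin{lemma}\label{lm:prolong}
For each short-time kernel $K$ on $E$ there is a short-time kernel $K'$ on $E'$ with $JK_s=K_s'J$. Its heat kernel satisfies $JH_s=H_s'J$.
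\end{lemma}

\begin{proof}{}
Differentiate Eq.~\eqref{eq:amp} in the direction $w$, keeping $v$ parallel. The measure $g_s(v)\,dv$ is invariant under parallel transport, so
\[\nabla_wK_sf(x)=\int g_s(v)\bigl[a\,(\nabla f)_x(v)(Y_vw)+e(w)f_x(v)\bigr]dv .\]
Here $e$ collects the horizontal derivatives of $a$ and of $\Pi$. It is smooth and compactly supported. It vanishes at $s=0$, $v=0$, since $a$ and $\Pi$ are identically $1$ there.

Write $e=v^\mu e_\mu+se_0$, with smooth coefficients supported in a ball of radius less than $r_M$. Integration by parts turns the second term into
\[s\int g_s(v)\bigl[\partial_\mu(e_\mu(w)f_x)+e_0(w)f_x\bigr]dv .\]
The bracket is a smooth linear function of $(Jf)_x(v)$. Thus $JK_s=K_s'J$, where $K'$ has amplitude $a\oplus(Y_v^*\otimes a)+O(s)$. By Eq.~\eqref{eq:Y} this is $1+O(s+|v|^2)$, as required.

Differentiating at $s=0$ gives $JL=L'J$. Uniqueness for the heat equation then gives $JH_s=H_s'J$.
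\end{proof}

Fix $k,l$. For a smooth kernel $F$ put $F^{[k,l]}=J_x^kJ_y^lF$. Its components are the derivatives of $F$ of order at most $k$ in $x$ and at most $l$ in $y$. Applying Lemma~\ref{lm:prolong} $k$ times to $K$ gives a short-time kernel $K^\lft$. Applying it $l$ times to $K^T$ and transposing gives a short-time kernel $K^\rgt$. Let $H^\lft,H^\rgt$ and $D^\lft,D^\rgt$ be the associated heat kernels and differences. If $X$ and $W$ are products of kernels $K_s$, $H_s$ and $D_s$, then
\begin{equation}\label{eq:move}
(X*F*W)^{[k,l]}=X^\lft*F^{[k,l]}*W^\rgt ,
\end{equation}
where the superscripts apply to each factor. So all derivatives may be placed on any one factor of a product.

\section{Sharp Convergence of the Time Evolution Kernel}

We first prove a general result, and then apply it to the two SUSYQM kernels.

\begin{theorem}\label{th:general}
Let $K$ be a short-time kernel, and let $H$ be the heat kernel of its generator. For each $T,k,l$ there is a $C$ such that, for every partition $P$ of every $t\le T$,
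\[\bigl|\nabla_x^k\nabla_y^l(K_P-H_t)\bigr|\le C\,\sigma(P)\,\lambda_t^{k+l+2}\,p_t\]
on $M\times M$.
\end{theorem}

The proof starts from the identity
\begin{equation}\label{eq:tele}
K_P-H_t=\sum_iX_i*D_{t_i}*H_{u_i},\qquad X_i=K_{t_1}*\cdots*K_{t_{i-1}} .
\end{equation}
To use Lemma~\ref{lm:step}(ii) on either side of $D_{t_i}$, we need bounds on the products $X_i$ and their derivatives which do not depend on the partition.

\subsection{Stability}

\begin{lemma}\label{lm:stable}
Let $K_s$ be a measurable family of kernels which vanishes for $d>r$, where $r<r_M$, and satisfies $|K_s|\le e^{C_0(s+d^2)}G_s$. Then $\|K_s\|\le e^{Cs}$ and $|K_P|\le Cp_t$.
\end{lemma}

\begin{proof}{}
By (H4) there is a $C_1$ with $G_u\le e^{C_1(u+d^2)}p_u$ for $u\le2$ and $d\le r$. Fix $N\ge\max(1,4C_0+4C_1)$ and put $u=s+Ns^2$. If $Ns\le1$, then
\[G_s=(1+Ns)^m\exp\Bigl(-\frac{Nd^2}{2(1+Ns)}\Bigr)G_u\le e^{mNs-Nd^2/4}\,G_u .\]
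Therefore
\[|K_s|\le e^{Cs}p_{s+Ns^2}.\]
For $1/N\le s\le T$ the left side is bounded above and $p_{s+Ns^2}$ is bounded below, so the inequality persists with a larger $C$. This gives the bound on $\|K_s\|$.

By the semigroup property, $|K_P|\le e^{Ct}p_{t+N\sigma(P)}$. By (H2) on the interval $(0,T+NT^2]$,
\[\log\frac{p_{t+N\sigma(P)}}{p_t}\le C\sigma(P)\lambda_t^2\le Ct^2\lambda_t^2\le C ,\]
which gives the bound on $|K_P|$.
\end{proof}

Every short-time kernel satisfies the hypothesis of this lemma. Inserting the lemma, (H3) and $|D_s|\le C(s+d^2)p_s$ into Eq.~\eqref{eq:tele}, and using Eq.~\eqref{eq:moment}, we obtain a preliminary estimate:
\begin{equation}\label{eq:crude}
|K_P-H_t|\le C\sum_i\Bigl(t_i+\frac{t_i^2d^2}{t^2}\Bigr)p_t\le C\Bigl(t+\frac{|P|}{t}\Bigr)p_t .
\end{equation}
This does not prove convergence. It does give a small relative error when the duration is short and the partition is fine, and that suffices to control derivatives.

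\subsection{Derivatives of the products}

\begin{lemma}\label{lm:der}
For every short-time kernel, $|K_P^{[k,l]}|\le C\lambda_t^{k+l}p_t$.
\end{lemma}

\begin{proof}{}
Let $S_n$ be the least constant for which the bound holds for all partitions with at most $n$ parts and duration at most $T$.

Suppose some $t_i\ge\theta t$. Place all derivatives on $K_{t_i}$ by Eq.~\eqref{eq:move}. Lemma~\ref{lm:step}(i), Lemma~\ref{lm:stable} for $K^\lft$ and $K^\rgt$, and Eq.~\eqref{eq:weight} then give the bound with constant $C\theta^{-(k+l)/2}$. Taking $\theta=1/n$ shows that $S_n$ is finite.

Let $0<\epsilon\le1/4$, and suppose instead that every $t_i<\epsilon^2t$. Split $P$ into an initial part $P'$ of duration $t'\in[\epsilon t,2\epsilon t]$ and a final part $P''$, whose duration is at least $t/2$. Write $K_{P'}=H_{t'}+(K_{P'}-H_{t'})$. By Eq.~\eqref{eq:move},
\[K_P^{[k,l]}=H_{t'}^{[k,l]}*K_{P''}^\rgt+\bigl(K_{P'}^\lft-H_{t'}^\lft\bigr)*K_{P''}^{[k,l]} .\]
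By Lemmas~\ref{lm:Hder} and~\ref{lm:stable} and Eq.~\eqref{eq:weight}, the first term is bounded by $C\epsilon^{-(k+l)/2}\lambda_t^{k+l}p_t$. Eq.~\eqref{eq:crude} for $K^\lft$ gives $|K_{P'}^\lft-H_{t'}^\lft|\le C\epsilon\,p_{t'}$. So by Eq.~\eqref{eq:weight} the second term is bounded by $C\epsilon S_n\lambda_t^{k+l}p_t$.

Combining this with the first case for $\theta=\epsilon^2$, we get
\[S_n\le C\epsilon^{-(k+l)}+C\epsilon S_n ,\]
with $C$ independent of $n$ and $\epsilon$. Choose $\epsilon$ with $C\epsilon\le1/2$. Since $S_n$ is finite, it is bounded independently of $n$.
\end{proof}

\subsection{Summing the errors}

\begin{proof}{ of Theorem~\ref{th:general}}
We show that
\begin{equation}\label{eq:term}
\bigl|(X_i*D_{t_i}*H_{u_i})^{[k,l]}\bigr|\le Ct_i^2\lambda_t^{k+l+2}p_t
\end{equation}
for each $i$. The theorem then follows from Eq.~\eqref{eq:tele}. Since $s_i+t_i+u_i=t$, one of these three times is at least $t/3$. We place the derivatives on the corresponding factor.

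If $t_i\ge t/3$, the term is $X_i^\lft*D_{t_i}^{[k,l]}*H_{u_i}^\rgt$. Eq.~\eqref{eq:term} follows from Lemma~\ref{lm:stable}, Lemma~\ref{lm:step}(i), (H3) and Eq.~\eqref{eq:weight}.

If $u_i\ge t/3$, the term is $X_i^\lft*D_{t_i}^\lft*H_{u_i}^{[k,l]}$. Apply Lemma~\ref{lm:step}(ii) for $K^\lft$ to $f=H_{u_i}^{[k,l]}(\cdot,y)$. By Lemmas~\ref{lm:Hder} and~\ref{lm:stable} the term is bounded by
\[Ct_i^2\,p_{s_i}*p_{t_i}*\bigl(\lambda_{u_i}^{k+l+2}p_{u_i}\bigr)+C\,p_{s_i}*(d^4p_{t_i})*\bigl(\lambda_{u_i}^{k+l}p_{u_i}\bigr).\]
Eq.~\eqref{eq:weight} bounds the first summand as required. The weighted form of Eq.~\eqref{eq:tail} bounds the second.

If $s_i\ge t/3$, the term is $X_i^{[k,l]}*D_{t_i}^\rgt*H_{u_i}^\rgt$. Apply Lemma~\ref{lm:step}(ii) for the transpose of $K^\rgt$ to $X_i^{[k,l]}(x,\cdot)$. Lemma~\ref{lm:der}, with $l$ and with $l+2$, together with (H3), bounds the term by
\[Ct_i^2\,\bigl(\lambda_{s_i}^{k+l+2}p_{s_i}\bigr)*p_{t_i}*p_{u_i}+C\,\bigl(\lambda_{s_i}^{k+l}p_{s_i}\bigr)*(d^4p_{t_i})*p_{u_i}.\]
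The same two inequalities finish the proof.
\end{proof}

\subsection{Applying the theorem to $\Kc$ and $\MQ$}

\begin{proof}{ of part (a)}
For $\Kc$, combine Theorem~\ref{th:general} with Lemma~\ref{lm:closed}.

For $r<r_M$ let $K^r_s=\mathbf 1_{d<r}\MQ_s$. This kernel satisfies the hypothesis of Lemma~\ref{lm:stable}. It agrees with $\Kc_s$ near the diagonal and both are $O(p_s)$, so $|K_s^r-\Kc_s|\le Cd^4p_s$. Telescoping and Eq.~\eqref{eq:tail} give
\begin{equation}\label{eq:hard}
|K_P^r-\Kc_P|\le C\sigma(P)\lambda_t^2p_t
\end{equation}
for every partition.

It remains to restore the region near the injectivity radius, where $j$ may tend to zero. Take $r=r_M/2$. The amplitude of $\MQ$ is bounded, so
\[|\MQ_s-K_s^r|\le Ce^{-c/s}\beta,\qquad \beta=\mathbf 1_{r\le d<r_M}\,j^{-1}.\]
Choose $\kappa>0$ with $\Ric\ge-(2m-1)\kappa^2$. Along a unit speed geodesic from $x$, with parameter $\tau$, the function $\xi=\tau j^{1/(2m-1)}$ is positive on $(0,r_M)$. It satisfies Bishop's inequality $\xi''\le\kappa^2\xi$ there \cite[Chapter~III]{C06}. The maximum principle on $[r,r_M]$ gives
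\[\xi(\tau)\ge\xi(r)\,\frac{\sinh\kappa(r_M-\tau)}{\sinh\kappa(r_M-r)} .\]
Thus $j\ge c(r_M-d)^{2m-1}$ on the support of $\beta$. With $q=1+\frac1{2m}$, it follows that
\[\sup_x\int\beta(x,y)^q\,dy=\sup_x\int_{r\le|v|<r_M}j^{-1/(2m)}\,dv<\infty .\]
Since $\beta$ is symmetric, Young's inequality shows that it is bounded on every Lebesgue space, and that it lowers the reciprocal of the Lebesgue exponent by $1/(2m+1)$.

Expand $\MQ_P-K_P^r$ according to the nonempty set $I$ of steps at which the factor $\MQ-K^r$ is chosen, and let $\nu=|I|$. By Lemma~\ref{lm:stable} the corresponding term is bounded by
\[C^{\nu+1}\Bigl(\prod_{i\in I}e^{-c/t_i}\Bigr)\,p_{w_0}*\beta*p_{w_1}*\cdots*\beta*p_{w_\nu},\]
where $w_0,\dots,w_\nu$ are the durations of the gaps.

If $\nu\ge2m+1$, Young's inequality bounds the $*$-product by $C^\nu$. Suppose $\nu\le2m$ and $|P|\le t/(4m)$. Then some gap has duration at least $t/(4m+2)$, and (H1) bounds the $*$-product by $C^\nu t^{-m}$. Summing over $I$, and noting that $\sum_ie^{-c/t_i}\le Ct$, we get
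\[|\MQ_P-K_P^r|\le Ct^{-m}\sum_ie^{-c/t_i}\le C\sigma(P)\,t^{-m}e^{-c/(2|P|)} .\]
If $|P|\le\delta t$ with $\delta$ small, the lower bound in (H1) makes this at most $C\sigma(P)p_t$. Together with Eq.~\eqref{eq:hard}, this proves (a) for $\MQ$.
\end{proof}

\begin{remark}
By Eq.~\eqref{eq:hard}, no condition on the partition is needed if the kernel is cut off at any radius below $r_M$. At $r_M$ itself some condition is needed. On the round sphere the kernel of $\MQ_s$ on functions is $G_s/j$, which is unbounded.
\end{remark}

\subsection{The rate is attained}

\begin{proof}{ of part (b)}
We begin with $K=\Kc$. The upper bound follows by integrating (a) in $y$ and using (H1). In particular $\|X_i-H_{s_i}\|\le C|P|$.

Lemma~\ref{lm:prolong} and (H3) give $\|H_uf\|_{C^k}\le C\|f\|_{C^k}$. Lemma~\ref{lm:step}(ii) gives $\|D_sf\|_{C^0}\le Cs^2\|f\|_{C^2}$. Inserting these bounds and Lemma~\ref{lm:step}(iii) into Eq.~\eqref{eq:tele}, we obtain, in the supremum norm,
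\begin{equation}\label{eq:lead}
(\Kc_P-H_t)f=\sum_it_i^2\,H_{s_i}\DD H_{u_i}f+O\bigl(\sigma(P)\,|P|^{1/2}\|f\|_{C^3}\bigr).
\end{equation}
Since $M$ is not flat, Lemma~\ref{lm:closed} provides a point $x$, a vector $v\in T_xM$ and a form $\alpha$ with $Q(v,v)\alpha(x)\ne0$.

Consider first small $t$. We have $\|H_uf-f\|_{C^k}\le Cu\|f\|_{C^{k+2}}$, so Eq.~\eqref{eq:lead} becomes
\[(\Kc_P-H_t)f=\sigma(P)\Bigl[\DD f+O\bigl(t^{1/2}\|f\|_{C^3}+t\|f\|_{C^4}\bigr)\Bigr].\]
Choose a function $\psi$ with $\psi(x)=0$ and gradient $v$ at $x$, and let $f=\cos(N\psi)\,\alpha$. For $N$ larger than some $N_0\ge1$ we have $\|f\|_{C^k}\le CN^k$ and $|\DD f(x)|\ge cN^2$. With $N=\epsilon t^{-1/2}$, the error term in the bracket is at most $C(\epsilon+\epsilon^2)N^2$. Fix $\epsilon$ so that this is at most $cN^2/2$. For $t\le t_0=(\epsilon/N_0)^2$ we conclude that $\|\Kc_P-H_t\|\ge c\sigma(P)/t$.

Now let $t_0\le t\le T$. The operator $\DD$ is nonzero, and the eigenforms of $\Delta/2$ span a dense subspace of the smooth forms. So there are eigenforms $\alpha_1,\alpha_2$, with eigenvalues $\mu_1,\mu_2$, such that $\langle\alpha_1,\DD\alpha_2\rangle_{L^2}\ne0$. By Eq.~\eqref{eq:lead},
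\[\langle\alpha_1,(\Kc_P-H_t)\alpha_2\rangle=\langle\alpha_1,\DD\alpha_2\rangle\sum_it_i^2e^{-\mu_1s_i-\mu_2u_i}+O\bigl(\sigma(P)|P|^{1/2}\bigr).\]
The sum is at least $c\sigma(P)$. This gives the lower bound once $|P|$ is small.

Finally, the amplitudes of $\MQ$ and $\Kc$ are bounded and agree near $v=0$, so $\|\MQ_s-\Kc_s\|\le Ce^{-c/s}$. Both operators therefore have norm at most $e^{Cs}$, and telescoping gives
\[\|\MQ_P-\Kc_P\|\le C\sum_ie^{-c/t_i}\le C|P|\,\sigma(P).\]
For small $|P|$ this transfers both bounds to $\MQ$.
\end{proof}

\begin{remark}
If $M$ is flat, then $H_sf(x)=\int g_sf_x\,dv$, and only the cutoff produces an error. In that case $\|\MQ_P-H_t\|\le C\sum_ie^{-c/t_i}$. So flatness is exactly the condition for faster convergence.
\end{remark}

\subsection{Long times}\label{par:long}

\begin{proof}{ of part (c)}
Let $t\ge1$ and $|P|\le h\le1$. Group the steps into consecutive blocks $P_1,\dots,P_N$ with durations $\tau_\nu\in[1,3]$. Put
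\[A_\nu=\Kc_{P_\nu},\qquad F_\nu=A_\nu-H_{\tau_\nu},\qquad \sigma_\nu=\sigma(P_\nu)\le3|P| .\]
By part (a) with $T=3$, in each $C^k(M\times M)$ the kernel $A_\nu$ is bounded and $F_\nu$ is $O(\sigma_\nu)$. This settles the case $N=1$.

Write $\|\cdot\|_2$ for the operator norm on $L^2$. Let $H_\infty$ be the harmonic projection and $\mu$ the least positive eigenvalue of $\Delta/2$, so that $\|H_u-H_\infty\|_2\le e^{-\mu u}$. Let $\mathcal B$ be the closure of the exact forms in $L^2$. By Lemma~\ref{lm:closed}, each $A_\nu$ preserves $\mathcal B$, and $F_\nu H_\infty=(A_\nu-1)H_\infty$ takes values in $\mathcal B$. Since $H_\infty$ vanishes on $\mathcal B$, for small $h$ we have
\[\bigl\|A_\nu|_{\mathcal B}\bigr\|_2\le e^{-\mu}+C|P|\le e^{-\mu/2}.\]

With $w_\nu=\tau_{\nu+1}+\dots+\tau_N\ge N-\nu$, telescoping gives
\[\Kc_P-H_t=\sum_\nu A_1\cdots A_{\nu-1}F_\nu H_\infty+\sum_\nu A_1\cdots A_{\nu-1}F_\nu(H_{w_\nu}-H_\infty).\]
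Let $S=\max_{0\le\nu<N}\|A_1\cdots A_\nu\|_2$. Then
\begin{equation}\label{eq:L2}
\|\Kc_P-H_t\|_2\le C\sum_\nu\sigma_\nu\bigl(e^{-\mu(\nu-1)/2}+Se^{-\mu(N-\nu)}\bigr).
\end{equation}
In particular $\|A_1\cdots A_N\|_2\le1+C|P|(1+S)$, with $C$ independent of $N$. If $3Ch\le1$, induction on $N$ shows that every product of consecutive blocks has norm at most $2$. Thus Eq.~\eqref{eq:L2} holds with $S=2$.

If step $i$ lies in block $\nu$, then $s_i\le3\nu$ and $u_i\le3(N-\nu+1)$. With $\gamma=\mu/6$, the right side of Eq.~\eqref{eq:L2} is therefore at most $C\Sigma$, where
\[\Sigma=\sum_it_i^2e^{-\gamma\min(s_i,u_i)}\le C|P| .\]

To pass to $C^k$, let $N\ge2$, and put $B=A_2\cdots A_{N-1}$ and $\tau=t-\tau_1-\tau_N$. Then
\[\Kc_P-H_t=F_1BA_N+H_{\tau_1}(B-H_\tau)A_N+H_{\tau_1}H_\tau F_N .\]
Each term is an operator on $L^2$ placed between two smooth kernels. By the Cauchy-Schwarz inequality, its $C^k$ norm is at most a constant times the product of the $C^k$ norms of the outer kernels and the $L^2$ operator norm of the middle factor. We have $\|B\|_2\le2$ and $\sigma_1+\sigma_N\le C\Sigma$. Eq.~\eqref{eq:L2} for the middle blocks gives $\|B-H_\tau\|_2\le C\Sigma$. So each of the three terms is $O(\Sigma)$.
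\end{proof}

\begin{remark}
Part (c) fails for $\MQ$. The operator $\MQ_s$ multiplies constant functions by $\int_{|v|<r_M}g_s\,dv<1$. For a fixed step size, $\MQ_P1$ therefore tends to zero as $t\to\infty$.
\end{remark}

\begin{corollary}
Along every sequence of partitions whose meshes tend to $0$ and whose durations tend to $t>0$, we have $\MQ_P\to K_\Delta(t)$ uniformly and $\Kc_P\to K_\Delta(t)$ in $C^\infty(M\times M)$. For the partition of $t$ into $n$ equal steps,
\[\lim_{n\to\infty}n\bigl(\Kc_P-K_\Delta(t)\bigr)=t\int_0^te^{-s\Delta/2}\,\DD\,e^{-(t-s)\Delta/2}\,ds\]
in $C^\infty(M\times M)$.
\end{corollary}

\begin{proof}{}
The first statement follows from part (a) and the continuity of $K_\Delta$ in $t$. By part (a) again, the kernels $n(\Kc_P-K_\Delta(t))$ are bounded in every $C^k$, so they form a precompact set in $C^\infty$. After multiplication by $n$, the sum in Eq.~\eqref{eq:lead} is a Riemann sum, which identifies the limit on each smooth form.
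\end{proof}

\begin{remark}
With the closed cutoff, the integral over loops needs no limit. The operator $\Kc_P\Delta e^{-u\Delta/2}$ is the supercommutator of $\dd$ with $\Kc_P\dd^*e^{-u\Delta/2}$. As in the McKean-Singer argument, the supertrace of $\Kc_Pe^{-u\Delta/2}$ is then independent of $u\ge0$. Letting $u\to\infty$ and using Lemma~\ref{lm:closed}, we find that the supertrace of $\Kc_P$ is the Euler characteristic of $M$ for every partition.
\end{remark}

\end{document}
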